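\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Bog}{Bog}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}
\title{The non-stationary $\A$-Stokes approximation\\ without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the non-stationary Stokes system whose viscosity is a constant elliptic
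tensor $\A$. A solenoidal field is an almost solution if its residual has size
$\delta\ll1$ on solenoidal test fields with bounded gradient. We give a short proof
of Breit's approximation theorem: an almost solution in $L^p(W^{1,p})$ is close to
an exact solution in $L^q(W^{1,q})$ whenever $1<q<p$. The proof interpolates two
estimates on the whole space and gives the optimal rate in $\delta$. The original
statement also prescribes the initial and boundary values of the approximation.
We show that this additional assertion is false, and we prove it under an
assumption on the time derivative.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Many proofs of partial regularity rest on a principle of De Giorgi: a function
which nearly solves a linear equation lies near an exact solution (see the survey
\cite{DM09}). Diening, Stroffolini and Verde \cite{DSV} used Lipschitz truncation to
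obtain closeness of the gradients. Their method was adapted to elliptic tensors in
\cite{DLSV} and to the stationary Stokes system in \cite{BDF}. An elliptic version
based on duality and linear estimates is given in \cite{BGIK}. The parabolic
principle is due to Duzaar and Mingione \cite{DM05}. Versions based on parabolic
Lipschitz truncation can be found in \cite{DSSV,OSS}.

We are concerned with non-stationary flows. Let $d\ge2$ and let
$\A:\R^{d\times d}\to\R^{d\times d}$ be a linear map, not necessarily symmetric, with
\begin{equation}\label{eq:ell}
 \A(X,X):=\A X:X\ge\lambda|X|^2\qquad\text{for all }X\in\R^{d\times d}
\end{equation}
and some $\lambda>0$. We write $\ep(v)$ for the symmetric gradient and $S(v)$ for
the symmetric part of $\A\ep(v)$. The residual $Lv:=\partial_tv-\Div S(v)$ acts on
test fields by
\[
 \langle Lv,\xi\rangle=\int\big(\A(\ep(v),\ep(\xi))-v\cdot\partial_t\xi\big)\dxt .
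\]
A solenoidal field $v$ is a \emph{solution} in a cylinder $Q$ if
$\langle Lv,\xi\rangle=0$ for all $\xi\in C^\infty_{0,\Div}(Q)$. It is an
\emph{almost solution} if $\langle Lv,\xi\rangle$ is small compared with
$\|\nabla\xi\|_\infty$.

The main theorem of Breit \cite[Theorem 4.2]{Br} says that an almost solution
$v\in L^p(W^{1,p})$ differs from a solution by a field $w$ which is small in
$L^q(W^{1,q})$, $q<p$. His argument, the only one known to us, develops an
$L^q$-theory up to the boundary and refines the solenoidal parabolic Lipschitz
truncation of \cite{BDS}. We prove the approximation in Theorem~\ref{thm:main},
with the same hypotheses and on the same cylinders, using neither tool. The
unspecified modulus $\kappa(\delta)$ of \cite{Br} becomes $c\,\delta^{(p-q)/(p-1)}$,
and this power is optimal.

One part of the printed statement is not recovered, because it is false. In
\cite{Br} the field $w$ is required to solve a particular initial-boundary value
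problem. Proposition~\ref{prop:counter} shows that this $w$ violates the asserted
estimate for every $\A$ and all exponents. The failure persists if the initial
condition is changed to $w(t_0)=0$. Theorem~\ref{thm:dirichlet} restores zero
initial and boundary values when $\A$ is symmetric and $\partial_tv$ is the
divergence of an $L^p$-field. An assumption of this kind on $\partial_t v$ is also
made in \cite{DSSV}.

The idea of the proof is to write the localized residual in two ways. By the
Hahn--Banach theorem it is the divergence of a small measure. It is also of the form
$\partial_tf+\Div F$ with $\nabla f,F\in L^p$. Let $w$ solve the system on the whole
space with this right-hand side. The first form makes $\nabla w$ small in weak
$L^1$, the second bounds it in $L^p$, and interpolation finishes the proof.
The ingredients are classical. Playing a bound in measures against a bound in a
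negative Sobolev space is the mechanism of Murat's lemma \cite{Mu}. Weak type
estimates are applied to localized equations with small measure data by
De Philippis and Rindler \cite{DR}. Our cut-off is that of Bogovski\u\i\ \cite{Bo},
which is used in \cite{Br} as well.

Sections \ref{sec:whole} and \ref{sec:cut} contain one lemma each, and
Section~\ref{sec:main} proves the approximation theorem. These three sections do not
depend on Section~\ref{sec:data}, which treats initial and boundary values.
Constants $c$ depend only on $d$, $\A$ and the exponents. We repeatedly use that
\begin{equation}\label{eq:mean}
 \int_{\R^d}\xi\dx=0\qquad\text{for }\xi\in C^\infty_{0,\Div}(\R^d),
\end{equation}
which follows from $\xi_i=\Div(x_i\xi)$. In particular, adding a function of $t$
to $v$ does not change $\langle Lv,\xi\rangle$ for solenoidal $\xi$.

\section{Estimates for the $\A$-Stokes system on the whole space}\label{sec:whole}

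Hats denote the Fourier transform in $x$. Let $\PP$ be the Helmholtz projection,
with symbol $P(k)=I-k\otimes k/|k|^2$. It is bounded on $L^p(\R^d)$ for
$1<p<\infty$. Let $a(k)$ be the symbol of $-\Div S$, and put
\[
 M(k):=P(k)a(k)P(k)+\lambda\,k\otimes k,\qquad
 \Gamma(t,k):=\mathbf 1_{\{t>0\}}\,e^{-tM(k)}P(k).
\]
By \eqref{eq:ell} we have $a(k)b\cdot b\ge\frac\lambda2|k|^2|b|^2$ for $b\in\R^d$.
The same then holds for $M(k)$, so that
\begin{equation}\label{eq:decay}
 |e^{-tM(k)}|\le e^{-\lambda t|k|^2/2}\qquad(t\ge0).
\end{equation}
Let $H^\infty:=\bigcap_mW^{m,2}(\R^d)$. For $g\in C_0^\infty(\R;H^\infty)$ define
\[
 \widehat{Eg}(t,k):=\int_\R\Gamma(t-\tau,k)\,\widehat g(\tau,k)\dd\tau .
\]
Since $M$ commutes with $P$, Duhamel's formula shows that $u=Eg$ is the unique
solenoidal field in $C^\infty(\R;H^\infty)$ which vanishes for $t\ll0$ and satisfies
$\PP Lu=\PP g$. Note that $Eg$ depends only on $\PP g$.

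We use the Calder\'on--Zygmund theorem for the parabolic distance
$\|(t,x)\|:=|t|^{1/2}+|x|$ (see \cite[Chapter I, \S5]{St}). Suppose that convolution
with $\mathcal K\in L^1(\R^{1+d})$ has norm at most $C$ on $L^2$ and that
\begin{equation}\label{eq:hoer}
 \sup_{y\ne0}\int_{\|z\|>2\|y\|}|\mathcal K(z-y)-\mathcal K(z)|\dd z\le C .
\end{equation}
Then the convolution is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$,
with bounds depending only on $C$, $d$ and $p$.

\begin{lemma}\label{lem:whole}
Let $1<p<\infty$. For vector fields $f$ and matrix fields $F$ in
$C_0^\infty(\R^{1+d})$ we have
\begin{enumerate}
\item $|\{|\nabla E\Div F|>\tau\}|\le c\,\tau^{-1}\|F\|_1$ for all $\tau>0$;
\item $\|\nabla E(\partial_tf+\Div F)\|_p\le c\,(\|\nabla f\|_p+\|F\|_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each entry of $K:=\nabla E\Div$ is a convolution whose kernel has a spatial Fourier
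transform of the form $m(t,k)=-k_\alpha k_\beta\Gamma_{il}(t,k)$. By
\eqref{eq:decay}, $\int|m(t,k)|\dd t\le2/\lambda$. So Young's inequality in $t$ and
Plancherel's theorem in $x$ show that $K$ is bounded on $L^2$.

Choose $0\le\psi\in C_0^\infty(\R^d\setminus\{0\})$ with
$\sum_{j\in\mathbb Z}\psi(2^{-j}k)=1$ for $k\neq0$, and define $N$ by
$\widehat N=\psi m$. On $\supp\psi$ all derivatives of $m$ decay exponentially as
$t\to\infty$. This follows from \eqref{eq:decay} and
$\partial_ke^{-tM}=-\int_0^te^{-(t-\tau)M}(\partial_kM)e^{-\tau M}\dd\tau$.
Hence $N$ is $\mathbf 1_{\{t>0\}}$ times a smooth function which decays rapidly,
with all derivatives, on $[0,\infty)\times\R^d$. In particular $N\in BV(\R^{1+d})$ and
\[
 \int|N(z-y)-N(z)|\dd z\le c\min\{1,|y|\}\le c\|y\|,\qquad
 \int\|z\|\,|N(z)|\dd z\le c .
\]
By homogeneity, $N_j(t,x):=2^{j(d+2)}N(4^jt,2^jx)$ satisfies
$\widehat{N_j}=\psi(2^{-j}\cdot)\,m$. The two bounds for $N$ give
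\[
 \int_{\|z\|>2\|y\|}|N_j(z-y)-N_j(z)|\dd z
 \le c\min\big\{2^j\|y\|,\,(2^j\|y\|)^{-1}\big\}.
\]
Thus the kernels $\sum_{|j|\le n}N_j$ satisfy \eqref{eq:hoer} uniformly in $n$. The
corresponding operators are uniformly bounded on $L^2$ and converge strongly to the
given entry of $K$. By the Calder\'on--Zygmund theorem and Fatou's lemma, $K$ is of
weak type $(1,1)$ and bounded on $L^p$. This proves (a), and (b) for $f=0$.

Finally, $\PP f$ is solenoidal, so
$\PP f=E(L\PP f)=E\partial_tf-E\Div S(\PP f)$. Therefore
$\nabla E\partial_tf=\nabla\PP f+KS(\PP f)$, and (b) follows from
$\|\nabla\PP f\|_p\le c\|\nabla f\|_p$.
\end{proof}

\section{A solenoidal cut-off}\label{sec:cut}

In this section $B$ is the unit ball. Fix $\omega\in C_0^\infty(B)$ with
$\int\omega=1$. Bogovski\u\i's formula reads
\begin{gather*}
 \Bog g(x):=\int b(x,z)\,g(x-z)\dd z,\\
 b(x,z):=\frac z{|z|^d}\int_0^\infty
 \omega\Big(x+\sigma\frac z{|z|}\Big)(|z|+\sigma)^{d-1}\dd\sigma .
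\end{gather*}
It maps $C_0^\infty(\frac32B)$ into $C_0^\infty(\frac32B)^d$, and $\Div\Bog g=g$ if
$\int g=0$ (see \cite{Bo} or \cite[Lemma III.3.1]{Ga}).

\begin{lemma}\label{lem:cut}
There is a linear map $T:C^\infty(\R^d)^d\to C_0^\infty(\frac32B)^d$ with the
following properties for $1\le p\le\infty$.
\begin{enumerate}
\item If $\Div\xi=0$, then $\Div T\xi=0$. If $\xi\in C^\infty_{0,\Div}(B)$, then
$T\xi=\xi$.
\item $\|T\xi\|_{W^{1,p}}\le c\,\|\nabla\xi\|_{L^p(2B)}$.
\item The formal adjoint $T^*$ is bounded from $W^{1,p}(2B)$ to $W^{1,p}(\R^d)$, and
$T^*u$ vanishes outside $\frac32B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $0\le\eta\in C_0^\infty(\frac32B)$ with $\eta=1$ on $B$. Put
$\bar\eta:=\eta/\int\eta$ and
\[
 T_0\xi:=\eta\xi-\Bog(\nabla\eta\cdot\xi),\qquad
 T\xi:=T_0\Big(\xi-\int\bar\eta\,\xi\dx\Big).
\]
If $\Div\xi=0$, then $\nabla\eta\cdot\xi=\Div(\eta\xi)$ has integral zero, so
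$\Div T_0\xi=0$. If $\xi\in C^\infty_{0,\Div}(B)$, then $\nabla\eta\cdot\xi=0$, and
$\int\bar\eta\,\xi\dx=0$ by \eqref{eq:mean}. This proves (a).

With $\beta(x,z):=b(x,z)\otimes\nabla\eta(x-z)$ we have
\begin{align*}
 T_0\xi(x)&=\eta(x)\xi(x)-\int\beta(x,z)\,\xi(x-z)\dd z,\\
 T_0^*u(x)&=\eta(x)u(x)-\int\beta(x+z,z)^{\mathsf T}u(x+z)\dd z .
\end{align*}
If $\beta(x,z)\ne0$, then $x$ lies on a segment from $x-z\in\supp\eta$ to a point of
$\supp\omega$. Hence both $x$ and $x-z$ belong to $\frac32B$, and
\[
 |\beta|+|\nabla_x\beta|\le c\,|z|^{1-d}\mathbf 1_{\{|z|\le3\}} .
\]
The right-hand side is integrable. By the product rule and Minkowski's inequality,
$T_0$ and $T_0^*$ are bounded from $W^{1,p}(2B)$ to $W^{1,p}(\R^d)$. Now (b) follows
from Poincar\'e's inequality, and (c) from
$T^*u=T_0^*u-\bar\eta\int T_0^*u\dx$.
\end{proof}

\section{The approximation theorem}\label{sec:main}

Let $B$ be a ball of radius $r$, let $J=(t_0,t_1)$ have length $2r^2$, and put
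$Q=J\times B$ and $2Q=2J\times2B$. As in \cite{Br},
$\tilde Q=\tilde J\times\tilde B$ stands for $Q$ or $2Q$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ell} and let $q,s>1$, $\delta>0$. Suppose that
$v\in L^{qs}(2\tilde J;W^{1,qs}_{\Div}(2\tilde B))$ satisfies
\begin{equation}\label{eq:almost}
 \bigg|\fint_{2Q}\big(v\cdot\partial_t\xi-\A(\ep(v),\ep(\xi))\big)\dxt\bigg|
 \le\delta\fint_{2\tilde Q}|\ep(v)|\dxt\;\|\nabla\xi\|_\infty
\end{equation}
for all $\xi\in C^\infty_{0,\Div}(2Q)$. Then there is
$w\in L^{qs}(J;W^{1,qs}_{\Div}(B))$ such that $h:=v-w$ is a solution in $Q$ and
\begin{equation}\label{eq:main}
 \fint_Q\Big(\Big|\frac wr\Big|^q+|\nabla w|^q\Big)\dxt
 \le\kappa\,\bigg(\fint_{2\tilde Q}|\nabla v|^{qs}\dxt\bigg)^{1/s},
\end{equation}
where $\kappa=c\,\delta^\theta$ and $\theta=\frac{qs-q}{qs-1}$.
\end{theorem}

\begin{remark}
With $p=qs$, the proof also gives the stability estimate
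\[
 \fint_Q\Big(\Big|\frac wr\Big|^p+|\nabla w|^p\Big)\dxt
 \le c\fint_{2\tilde Q}|\nabla v|^p\dxt .
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $p=qs$. If $\nabla v=0$, take $w=0$. Otherwise we translate, rescale and
multiply $v$ by a constant, so that $B$ is the unit ball and
$\fint_{2\tilde Q}|\nabla v|^p\dxt=1$. By \eqref{eq:mean} we may subtract from $v(t)$
its mean over $2B$. Then $\|v\|_{L^p(2J;W^{1,p}(2B))}\le c$.

\emph{Step 1: two forms of the residual.}
Choose $\chi\in C_0^\infty(2J)$ with $\chi=1$ on $J$, and define
\[
 \ell(\xi):=\langle Lv,\chi T\xi\rangle,\qquad \xi\in C_0^\infty(\R^{1+d})^d,
\]
where $T$ acts at each fixed time. By Lemma~\ref{lem:cut}\,(a), $\ell=Lv$ on
$C^\infty_{0,\Div}(Q)$.

For solenoidal $\xi$, \eqref{eq:almost} and Lemma~\ref{lem:cut}\,(a),\,(b) give
$|\ell(\xi)|\le c\,\delta\max_{\overline{2Q}}|\nabla\xi|$. Thus
$\nabla\xi|_{\overline{2Q}}\mapsto\ell(\xi)$ is a well-defined bounded functional on
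a subspace of $C(\overline{2Q})^{d\times d}$. The theorems of Hahn--Banach and Riesz
provide a matrix-valued measure $\mu$ on $\overline{2Q}$ with
\begin{equation}\label{eq:form1}
 \ell=\Div\mu\quad\text{on }C^\infty_{0,\Div}(\R^{1+d}),\qquad
 |\mu|(\overline{2Q})\le c\,\delta .
\end{equation}
For arbitrary $\xi$ we put $f:=\chi T^*v$ and write
\[
 \ell(\xi)=-\int f\cdot\partial_t\xi\dxt
 +\int\big(\chi S(v):\nabla T\xi-\chi'\,v\cdot T\xi\big)\dxt .
\]
By Lemma~\ref{lem:cut}\,(b), the last integral is at most
$c\|\nabla\xi\|_{L^{p'}(2Q)}$ in modulus. By Hahn--Banach it equals
$-\int F:\nabla\xi\dxt$ for some $F\in L^p(2Q)$, which we extend by zero. Together
with Lemma~\ref{lem:cut}\,(c) this gives
\begin{equation}\label{eq:form2}
 \ell=\partial_tf+\Div F,\qquad\|\nabla f\|_p+\|F\|_p\le c .
\end{equation}

\emph{Step 2: two estimates for one solution.}
Let $\ell_n,\mu_n,f_n,F_n\in C_0^\infty(\R^{1+d})$ be the space-time mollifications
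at scale $1/n$. Mollification preserves solenoidal test fields, so \eqref{eq:form1}
implies $\PP\ell_n=\PP\Div\mu_n$. Therefore
\[
 w_n:=E\ell_n=E\Div\mu_n=E(\partial_tf_n+\Div F_n).
\]
The two parts of Lemma~\ref{lem:whole} yield $\|\nabla w_n\|_p\le c$ and
\[
 |\{|\nabla w_n|>\tau\}|\le c\min\{\delta\tau^{-1},\tau^{-p}\}.
\]
Splitting at $\tau_0:=\delta^{-1/(p-1)}$ we obtain
\begin{equation}\label{eq:interp}
 \|\nabla w_n\|_q^q\le c\,\delta\int_0^{\tau_0}\tau^{q-2}\dd\tau
 +c\int_{\tau_0}^\infty\tau^{q-p-1}\dd\tau\le c\,\delta^{\frac{p-q}{p-1}} .
\end{equation}

\emph{Step 3: the limit.}
By Poincar\'e's inequality, the fields $w_n-\fint_Bw_n\dx$ are bounded in
$L^p(J;W^{1,p}_{\Div}(B))$. Let $w$ be a weak limit point. It satisfies
\eqref{eq:main} by \eqref{eq:interp}, Poincar\'e's inequality and lower
semicontinuity. For $\xi\in C^\infty_{0,\Div}(Q)$ we have, by \eqref{eq:mean},
\[
 \langle Lw,\xi\rangle=\lim_n\langle Lw_n,\xi\rangle
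 =\lim_n\int\ell_n\cdot\xi\dxt=\ell(\xi)=\langle Lv,\xi\rangle .
\]
So $v-w$ is a solution in $Q$.
\end{proof}

\section{Initial and boundary values}\label{sec:data}

Write $\langle Lw,\xi\rangle_Q$ when the defining integral is taken over $Q$ only.
Under the hypotheses of Theorem~\ref{thm:main}, \cite[Theorem 4.2]{Br} asserts
\eqref{eq:main}, with $\kappa\to0$ as $\delta\to0$, for the field
$w\in L^q(J;W^{1,q}_{0,\Div}(B))$ determined by
\begin{equation}\label{eq:printed}
 \langle Lw,\xi\rangle_Q=\langle Lv,\xi\rangle_Q
 \qquad\text{for all }\xi\in C^\infty_{0,\Div}([t_0,t_1)\times B).
\end{equation}
The test fields need not vanish at $t_0$, so \eqref{eq:printed} imposes $h(t_0)=0$ in
the weak sense. The proof in \cite{Br} uses $w(t_0)=0$ instead. For smooth $v$, this
second reading means that
\begin{equation}\label{eq:intended}
 \langle Lw,\xi\rangle_Q=\int_Q Lv\cdot\xi\dxt
 \qquad\text{for all }\xi\in C^\infty_{0,\Div}([t_0,t_1)\times B).
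\end{equation}
Both readings fail. The lateral condition alone can fail as well, whatever the
initial values are.

\begin{proposition}\label{prop:counter}
Assume \eqref{eq:ell}. Let $B$ be the unit ball, $J=(-1,1)$, $q,s>1$ and $p=qs$.
\begin{enumerate}
\item There is a smooth exact solution $v$ such that every $w$ satisfying
\eqref{eq:printed} has $\|w\|_{L^q(J;W^{1,q}(B))}\ge c>0$.
\item For each $\delta\in(0,1)$ there are smooth solenoidal fields $v_n$ satisfying
\eqref{eq:almost}, with $\nabla v_n$ bounded in $L^p(2\tilde Q)$, for which the
following holds. If $w_n\in L^q(J;W^{1,q}(B))$ and $v_n$ satisfy \eqref{eq:intended},
then $\|\nabla w_n\|_{L^q(Q)}\to\infty$.
\item Let $q>\frac{3p-1}{p+1}$. Then there are $v_n$ with the same bounds such that
$\|\nabla w_n\|_{L^q(Q)}\to\infty$ whenever $w_n\in L^q(J;W^{1,q}_{0,\Div}(B))$ and
$v_n-w_n$ is a solution in $Q$.
\item The exponent $\theta$ in Theorem~\ref{thm:main} cannot be increased.
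\end{enumerate}
\end{proposition}

The condition in (c) holds for all $s$ if $q\ge3$, and for every $q>1$ if $s$ is
close to $1$.

\begin{proof}
(a) The shear flow $v_0(x):=(x_2,0,\dots,0)$ is an exact solution, so it satisfies
\eqref{eq:almost} for every $\delta$. However,
$\langle Lv_0,\xi\rangle_Q=\int_Bv_0\cdot\xi(t_0)\dx$. This equals $-1$ if
$\xi(t_0)=(\partial_2\phi,-\partial_1\phi,0,\dots,0)$ with $\phi\in C_0^\infty(B)$ and
$\int\phi=1$. Testing \eqref{eq:printed} with one such $\xi$ proves (a).

The other examples have the form $v=v_0+u$ with $u\in C^\infty_{0,\Div}(2Q)$. Then
$Lv=Lu$ and
\[
 \fint_{2\tilde Q}|\ep(v)|\dxt\ge\Big|\fint_{2\tilde Q}\ep(v)\dxt\Big|=|\ep(v_0)|>0 .
\]
Hence $v$ satisfies \eqref{eq:almost}, with $c\,\delta$ in place of $\delta$, as soon as
\begin{equation}\label{eq:suff}
 \|\nabla u\|_1\le c\,\delta,\qquad
 \Big|\int\partial_tu\cdot\xi\dxt\Big|\le c\,\delta\|\nabla\xi\|_\infty
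 \quad\text{for }\xi\in C_0^\infty(2Q).
\end{equation}
The factor $c$ is removed by renaming $\delta$.

Fix $0\ne g\in C^\infty_{0,\Div}(B)$ and $\alpha\in C_0^\infty(-1,1)$ with
$\alpha(0)=1$ and $\int\alpha=0$. Let $0<\rho<\frac12$. Since $\int g=0$,
\begin{equation}\label{eq:moment}
 \Big|\int g(x/\rho)\cdot\xi(t,x)\dx\Big|\le c\,\rho^{d+1}\|\nabla\xi\|_\infty .
\end{equation}
For the same reason we may subtract the mean of $w(t)$ over $\rho B$ when testing with
$\zeta_{t_*}:=\alpha((t-t_*)/\rho^2)\,g(x/\rho)$. The inequalities of Poincar\'e and
H\"older then give
\begin{equation}\label{eq:test}
 |\langle Lw,\zeta_{t_*}\rangle_Q|\le c\,\rho^{-1+(d+2)/q'}\|\nabla w\|_{L^q(Q)} .
\end{equation}

(b) Let
\[
 u:=\delta\rho^{-d-1}\alpha\Big(\frac{t-t_0}\tau\Big)g\Big(\frac x\rho\Big),
 \qquad 0<\tau\le\rho^{(d+2)p-d}.
\]
Then $\|\nabla u\|_p\le c\,\delta$, and \eqref{eq:suff} follows from this and
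\eqref{eq:moment}. For fixed $\rho$,
\[
 \int_QLv\cdot\zeta_{t_0}\dxt\longrightarrow-\delta\rho^{-1}\|g\|_2^2
 \qquad\text{as }\tau\to0 .
\]
For small $\tau$, \eqref{eq:intended} and \eqref{eq:test} therefore imply
$\|\nabla w\|_{L^q(Q)}\ge c\,\delta\rho^{-(d+2)/q'}$. Now let $\rho\to0$.

(c) Put $R(x):=(-x_2,x_1,0,\dots,0)$. The product of $R$ with a radial function is
solenoidal. Let
\[
 u:=\delta\rho^{-2}\alpha\Big(\frac t{\sigma^2}\Big)
 \alpha\Big(\frac{1-|x|}\rho\Big)R(x),\qquad\sigma:=\rho^{(3p-1)/2},
\]
and note that $\sigma/\rho\to0$ as $\rho\to0$. We have
$|\nabla u|\le c\,\delta\rho^{-3}$, and the support of $u$ has measure at most
$c\rho\sigma^2=c\rho^{3p}$. So $\|\nabla u\|_p\le c\,\delta$. For
$\xi\in C_0^\infty(2Q)$ the function
$\varrho\mapsto\int_{|x|=\varrho}R\cdot\xi\dd\mathcal H^{d-1}$ has Lipschitz constant
at most $c\|\nabla\xi\|_\infty$ on $(\frac12,\frac32)$. Since $\int\alpha=0$, this gives
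\[
 \Big|\int\alpha\Big(\frac{1-|x|}\rho\Big)R\cdot\xi\dx\Big|
 \le c\,\rho^2\|\nabla\xi\|_\infty ,
\]
and \eqref{eq:suff} follows.

Fix $0\le\phi\in C_0^\infty(0,1)$, $\phi\ne0$, and test with
\[
 \zeta:=\alpha'\Big(\frac t{\sigma^2}\Big)\phi\Big(\frac{1-|x|}\sigma\Big)R(x)
 \in C^\infty_{0,\Div}(Q).
\]
The viscous term in $\langle Lu,\zeta\rangle$ vanishes because
$\int\alpha\alpha'=0$. Hence, for small $\rho$,
\[
 \langle Lv,\zeta\rangle=\delta\rho^{-2}\|\alpha'\|_2^2
 \int\alpha\Big(\frac{1-|x|}\rho\Big)\phi\Big(\frac{1-|x|}\sigma\Big)|R|^2\dx
 \ge c\,\delta\rho^{-2}\sigma .
\]
On the other hand, $\zeta$ is supported in
$Z:=\{|t|<\sigma^2,\ 1-\sigma<|x|<1\}$, and $|Z|\le c\sigma^3$. Since $w=0$ on
$\partial B$, we have $\int_Z|w|\le c\sigma\int_Z|\nabla w|$. Thus
\[
 |\langle Lw,\zeta\rangle|\le c\,\sigma^{-1}\int_Z|\nabla w|\dxt
 \le c\,\sigma^{2-3/q}\|\nabla w\|_{L^q(Q)} .
\]
If $v-w$ is a solution, we conclude that
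\[
 \|\nabla w\|_{L^q(Q)}\ge c\,\delta\rho^{-2}\sigma^{3/q-1}
 =c\,\delta\rho^{\frac3{2q}(3p-1-q(p+1))}\longrightarrow\infty
 \qquad\text{as }\rho\to0.
\]

(d) Let $u:=\rho^{1-(d+2)/p}\zeta_0$. Then $\|\nabla u\|_p=c$, and by
\eqref{eq:moment} condition \eqref{eq:suff} holds with $\delta=\rho^{(d+2)/p'}$. By
ellipticity, $\langle Lv,\zeta_0\rangle\ge c\,\rho^{d+1-(d+2)/p}$. If $v-w$ is a
solution, \eqref{eq:test} gives
$\|\nabla w\|_{L^q(Q)}^q\ge c\,\rho^{(d+2)(p-q)/p}=c\,\delta^\theta$.
\end{proof}

The examples in (b) and (c) exploit that \eqref{eq:almost} controls $\partial_tv$ only
as the divergence of a measure. With an $L^{qs}$-bound instead, the method of
Section~\ref{sec:main} gives the initial and boundary values too.

Here, and only here, we need maximal regularity up to the boundary \cite{So,BP}. It
states the following for symmetric $\A$ satisfying \eqref{eq:ell} and $1<a<\infty$. For
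$g\in L^a(Q)$ the problem
\[
 Lu+\nabla\pi=g,\qquad\Div u=0,\qquad u|_{J\times\partial B}=0,\qquad u(t_0)=0
\]
has a unique strong solution $u=:Ug$, and
$\|\partial_tu\|_a+\|\nabla^2u\|_a\le c\|g\|_a$.

\begin{theorem}\label{thm:dirichlet}
In the situation of Theorem~\ref{thm:main}, let $\A$ be symmetric. Suppose that there is
$H\in L^{qs}(2\tilde Q)$ with
$\int v\cdot\partial_t\xi\dxt=\int H:\nabla\xi\dxt$ for all
$\xi\in C^\infty_{0,\Div}(2Q)$. Then there is a unique
$w\in L^q(J;W^{1,q}_{0,\Div}(B))$ with
\[
 \langle Lw,\xi\rangle_Q=\int_Q(S(v)-H):\nabla\xi\dxt
 \qquad\text{for all }\xi\in C^\infty_{0,\Div}([t_0,t_1)\times B).
\]
The field $v-w$ is a solution in $Q$, and
\[
 \fint_Q\Big(\Big|\frac wr\Big|^q+|\nabla w|^q\Big)\dxt\le c\,\delta^\theta
 \bigg(\fint_{2\tilde Q}\big(|\nabla v|^{qs}+|H|^{qs}\big)\dxt\bigg)^{1/s}.
\]
\end{theorem}

\begin{proof}
Normalize so that $r=1$ and the last mean value is $1$. For solenoidal $\xi$ we now have
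$\ell(\xi)=\int\chi(S(v)-H):\nabla T\xi\dxt$. So on such fields \eqref{eq:form2} holds
with $f=0$, and we can put
\[
 G_n:=\nabla\Delta^{-1}\PP\Div F_n=\nabla\Delta^{-1}\PP\Div\mu_n .
\]
The symbol of $\nabla\Delta^{-1}\PP\Div$ is homogeneous of degree zero and smooth for
$k\ne0$. Hence this operator is of weak type $(1,1)$ and bounded on $L^{qs}$, first on
$\R^d$ and then, by Fubini's theorem, on $\R^{1+d}$. As in \eqref{eq:interp},
$\|G_n\|_q^q\le c\,\delta^\theta$. Since $\Div G_n=\PP\ell_n$, a weak limit point $G$
satisfies
\[
 \|G\|_q^q\le c\,\delta^\theta,\qquad
 \int_Q(S(v)-H):\nabla\xi\dxt=-\int_QG:\nabla\xi\dxt
\]
for $\xi\in C^\infty_{0,\Div}(Q)$. No time derivative occurs in this identity, so it
extends to test fields which do not vanish at $t_0$.

It remains to solve the problem with right-hand side $\Div G$. Put
$D_a:=W^{2,a}(B)\cap W^{1,a}_0(B)$. The operator $U$ is bounded from $L^q(Q)$ to
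$L^q(J;D_q)$. Its adjoint $U'$ solves the time-reversed problem, so it is bounded from
$L^{q'}(Q)$ to $L^{q'}(J;D_{q'})$. Thus $U$ is also bounded from $L^q(J;D_{q'}^*)$ to
$L^q(Q)$. By complex interpolation and $[L^a(B),D_a]_{1/2}=W_0^{1,a}(B)$ (see
\cite{Se}), it is bounded from $L^q(J;W^{-1,q}(B))$ to $L^q(J;W^{1,q}_0(B))$. By density,
$w:=U\Div G$ is solenoidal and solves the required equation, and
$\|\nabla w\|_q\le c\|G\|_q$. Uniqueness follows by testing the difference of two
solutions with $U'g$, $g\in L^{q'}(Q)$, which is admissible after dilation and
mollification.
\end{proof}

\end{document}
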